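# Coulomb drag between parallel layers with non-convex Fermi curves

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The Coulomb drag between two clean two-dimensional metals at large separation $d$ is calculated for a Fermi curve of generic shape, using coupled Boltzmann equations with dynamic screening. For every isotropic band the drag is known to vary as $T^2/d^4$ when $T\ll v_F/d$. We show that this law fails for two aligned layers whose common Fermi curve has inflection points. The drag is then parametrically larger and varies as $T^{3/2}/d^{9/2}$, with a coefficient that we obtain in closed form. The cause is a weakly damped acoustic mode attached to each inflection point. Under stated conditions, Fermi-liquid interactions change the coefficient but not the exponents. If one layer is rotated by a small angle $\gamma$, the drag divided by $T^2$ acquires a maximum at $T_{\max}\sim|\gamma|^{2/5}v_F/d$. For Fermi curves of non-vanishing curvature the $T^2/d^4$ law remains valid.

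## 1. INTRODUCTION

The $T^2$ law for collisions in a degenerate electron gas rests on two facts. The Pauli principle limits the energy transfer $\omega$ to values of order $T$, and at such frequencies the screened interaction can usually be replaced by its static value. The first fact is general. The second depends on the absence of slow collective modes, and in two dimensions this turns out to depend on the shape of the Fermi curve.

Coulomb drag measures these collisions directly. Following the experiment of Gramila et al. [1], Jauho and Smith [2] calculated the drag between two parabolic bands with static screening. They obtained $T^2/d^4$ at low temperature and a linear dependence on $T$ at higher temperature. In between, their numerical results for the drag divided by $T^2$ showed a maximum at $T_{\max}\propto d^{-0.8}$.

The theory was later rederived from linear response and extended to dynamic screening and plasmons [3–5]. Chen, Andreev and Levchenko [6] followed it through to the hydrodynamic regime, and ref. [7] reviews the field. For ballistic layers the low-temperature law survived all these extensions. Carrega et al. [8] established it for Dirac fermions, and Amorim and Peres [9] for any isotropic dispersion and transport time. Anisotropy has been studied for elliptic bands [10], weak trigonal warping [11] and moiré bands [12].

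Here we determine the low-temperature law for all generic Fermi curves made of closed pockets. For identical aligned layers there are two cases. Without inflection points the drag varies as $T^2/d^4$. With inflection points it varies as $T^{3/2}/d^{9/2}$, which is larger by a factor of order $(v_F/Td)^{1/2}$. Our main result is eq. (17). It is obtained in the same limit as the usual law, with $d\to\infty$ at fixed $Td$ followed by $Td/v_F\to0$.

Several ingredients have appeared before. Points of zero curvature enhance sound absorption in metals [13] and modify the non-analytic corrections to Fermi-liquid thermodynamics [14,15]. Acoustic plasmons caused by the anisotropy of a single band have been found numerically [16,17]. The resonant enhancement of drag by ordinary plasmons is due to Flensberg and Hu [4]. The mode considered here has a phase velocity that tends to zero in certain directions, so that it is not frozen out for $T\ll v_F/d$. We know of no earlier treatment of its effect on drag.

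Sect. 2 defines the model. In sect. 3 the drag is reduced to a single function of the phase velocity, which is evaluated and discussed in sect. 4. The error bounds are proved in App. A and extended to Fermi liquids in App. B.

## 2. DRAG RESISTIVITY

Two thin layers lie a distance $d$ apart in a medium of dielectric constant $\kappa$. We set $\hbar=k_B=1$ and write $\int_{\mathbf k}=\int d^2k/(2\pi)^2$. A field in layer 2 induces a current $\mathbf j_1=\sigma_D\mathbf E_2$ in layer 1. With layer 1 on open circuit one measures $\mathbf E_1=-\rho_D\mathbf j_2$, where to leading order

$$\rho_D=\sigma_1^{-1}\sigma_D\,\sigma_2^{-1}\tag{1}$$

and $\sigma_{1,2}$ are the conductivity tensors of the layers.

Both layers have the same carrier density $n$ and the same smooth, $g$-fold degenerate band $\epsilon(\mathbf k)=\epsilon(-\mathbf k)$. Layer 2 may be rotated by an angle $\gamma$. The Fermi curve bounds finitely many closed pockets, and the velocity $\mathbf v=\nabla\epsilon$ does not vanish on it. With $s$ the arc length and $\nu$ the density of states, the normalized average over the curve is

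$$\langle X\rangle=\frac{g}{4\pi^2\nu}\oint\frac{ds}{v}\,X .$$

An isolated layer responds to a field through its vector mean free path $\boldsymbol\Lambda(\mathbf k)$,

$$f-f^0=-\frac{\partial f^0}{\partial\epsilon}\,e\,\boldsymbol\Lambda\cdot\mathbf E .\tag{2}$$

We assume only that $\boldsymbol\Lambda$ is smooth and odd, and it may differ between the layers. The model of ref. [2] has $\boldsymbol\Lambda=\tau\mathbf v$. If momentum-conserving collisions dominate, each layer is in a *drift state*, with $\boldsymbol\Lambda$ linear in $\mathbf k$. In that case $\rho_D$ equals $(ne^2)^{-2}$ times $\sigma_D$ evaluated with $\boldsymbol\Lambda=\mathbf k$.

Let $K$ be the curvature of the Fermi curve and $K'=dK/ds$. We call the curve *generic* if $K'\neq0$ at every zero $\mathbf k_j$ of $K$, and if no two of these inflection points have parallel tangents, apart from the pairs $\pm\mathbf k_j$.

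The unit tangent $\mathbf t_j$ at $\mathbf k_j$ is oriented so that $\mathbf t_j\cdot\mathbf v\simeq-\tfrac12v_j|K_j'|s^2$ nearby. The partner $-\mathbf k_j$ then has tangent $-\mathbf t_j$, so all the $\mathbf t_j$ are distinct. We define

$$b_j=\frac{g}{2\pi\nu v_j\sqrt{2|K'_j|}},\qquad \boldsymbol\Lambda'_j=(\mathbf t_j\cdot\nabla)\boldsymbol\Lambda(\mathbf k_j).\tag{3}$$

The number $b_j$ is dimensionless. The vector $\boldsymbol\Lambda_j'$ never vanishes in a drift state, and for $\boldsymbol\Lambda=\tau\mathbf v$ its length is $\tau|dv/ds|$.

## 3. THE MOMENTUM TRANSFER AT LARGE SEPARATION

Write $f-f^0=f^0(1-f^0)\psi$, so that $\psi_2=e\boldsymbol\Lambda_2\cdot\mathbf E_2/T$. Interlayer collisions with $\mathbf k_{1'}=\mathbf k_1+\mathbf q$ and $\mathbf k_{2'}=\mathbf k_2-\mathbf q$ add to the Boltzmann equation of layer 1 the source

$$\dot f_1=-2\pi g\int_{\mathbf k_2}\int_{\mathbf q}|U|^2(\psi_2-\psi_{2'})f^0_1f^0_2(1-f^0_{1'})(1-f^0_{2'})\,\delta(\epsilon_1+\epsilon_2-\epsilon_{1'}-\epsilon_{2'}).$$

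Since the intralayer collision operator is symmetric, this source produces the current $\mathbf j_1=eg\int_{\mathbf k_1}\boldsymbol\Lambda_1\dot f_1$. We symmetrize between initial and final states and use

$$f^0(\epsilon)[1-f^0(\epsilon+\omega)]=\frac{f^0(\epsilon)-f^0(\epsilon+\omega)}{1-e^{-\omega/T}} .$$

This gives the standard expression [4,5,7]

$$\sigma_D=\frac{e^2}{2\pi T}\int_{\mathbf q}\int_0^\infty d\omega\,\frac{|U|^2\;\boldsymbol\Gamma_1\otimes\boldsymbol\Gamma_2}{\sinh^2(\omega/2T)},\tag{4}$$

$$\boldsymbol\Gamma=\pi g\int_{\mathbf k}[\boldsymbol\Lambda(\mathbf k+\mathbf q)-\boldsymbol\Lambda(\mathbf k)]\,(f^0_{\mathbf k}-f^0_{\mathbf k+\mathbf q})\,\delta(\epsilon_{\mathbf k+\mathbf q}-\epsilon_{\mathbf k}-\omega).$$

In the random-phase approximation, with $V=2\pi e^2/\kappa q$ and polarizations $\Pi_{1,2}(\mathbf q,\omega)$, the interaction is

$$U=\frac{Ve^{-qd}}{(1+V\Pi_1)(1+V\Pi_2)-V^2e^{-2qd}\,\Pi_1\Pi_2}.\tag{5}$$

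Now let $d\to\infty$ with $qd$, $\omega d$ and $Td$ fixed. Let $\theta$ be the direction of $\mathbf q$, $u=\omega/q$ the phase velocity, and $w=\hat{\mathbf q}\cdot\mathbf v$. To leading order $\Pi=\nu P$ and $\boldsymbol\Gamma=q\nu\,\mathbf M\,\mathrm{Im}P$, where

$$P(\theta,u)=1+\Big\langle\frac{u}{w-u-i0}\Big\rangle,\qquad \mathbf M(\theta,u)=\frac{\langle\delta(w-u)\,(\hat{\mathbf q}\cdot\nabla)\boldsymbol\Lambda\rangle}{\langle\delta(w-u)\rangle}.\tag{6}$$

The interaction becomes $U=\kappa q/(4\pi e^2\nu^2P_1P_2\sinh qd)$. With $q_{TF}=2\pi e^2\nu/\kappa$ we obtain

$$\sigma_D=\frac{e^2}{32\pi^3q_{TF}^2T}\int_0^\infty\frac{q^5\,dq}{\sinh^2qd}\int_0^\infty\frac{J(\omega/q)\,d\omega}{\sinh^2(\omega/2T)},\tag{7}$$

$$J(u)=\int_0^{2\pi}d\theta\;Y_1Y_2\;\mathbf M_1\otimes\mathbf M_2,\qquad Y=-\mathrm{Im}\frac1P .\tag{8}$$

Thus $d^6\sigma_D$ is a function of $Td$ alone. The asymptotic results below are exact statements about (7), and the terms neglected in reaching it are estimated in sect. 4.5.

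The function $J$ is bounded away from $u=0$. To see this, note first that $\mathbf M$ is an average of a bounded function. On each pocket $w$ takes both signs, so its range is an interval containing zero.

- If $u$ lies in this interval, then $\mathrm{Im}P=\pi u\langle\delta(w-u)\rangle\ge cu$ with $c>0$, because $|\partial w/\partial s|$ is bounded. Hence $Y\le1/\mathrm{Im}P\le1/cu$.
- If $u$ lies above it, then $P=\langle w^2/(w^2-u^2)\rangle<0$ and $Y=0$.

So $J$ is bounded for $u\ge u_0>0$ and vanishes above the largest Fermi velocity. The drag at $Td\ll v_F$ is determined by the behavior of $J$ as $u\to0$.

## 4. RESULTS AND DISCUSSION

We shall need the integrals

$$I_p=\int_0^\infty\frac{z^p\,dz}{\sinh^2z}=2^{1-p}\,p!\,\zeta(p).$$

By (7), a term $J_\beta u^\beta$ in $J$ with $1<\beta<4$ contributes

$$\sigma_D=\frac{e^2I_\beta I_{5-\beta}}{16\pi^3q_{TF}^2}\,\frac{(2T)^\beta}{d^{\,6-\beta}}\,J_\beta .\tag{9}$$

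### 4.1 Convex Fermi curves

If $K$ never vanishes, all zeros of $w$ along the curve are simple, with $|\partial w/\partial s|=v|K|$. Then $P=1+O(u)$ and $Y\mathbf M=u\mathbf G+O(u^2)$ uniformly in $\theta$, where

$$\mathbf G(\theta)=\frac{g}{4\pi\nu}\sum_{\mathbf k:\;\mathbf v\perp\hat{\mathbf q}}\frac{(\hat{\mathbf q}\cdot\nabla)\boldsymbol\Lambda}{v^2|K|}.$$

Eq. (9) with $\beta=2$ gives

$$\sigma_D\simeq\frac{\zeta(3)\,e^2T^2}{16\pi q_{TF}^2d^4}\int_0^{2\pi}d\theta\;\mathbf G_1\otimes\mathbf G_2 .\tag{10}$$

For a circle this is the result of refs. [2,9].

Within a natural class of bands the circular value is a sharp lower bound. Take aligned layers in drift states, with a single pocket and a dispersion homogeneous in $\mathbf k$. Let $H=\mathbf k\cdot\mathbf v/v$ be the support function of the pocket and $R=1/|K|$. Euler's relation gives $\nu v=2n/H$, so $\mathbf G/q_{TF}=g\kappa RH^2\,\hat{\mathbf q}/(16\pi^2e^2n^2)$.

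The pocket has area $a=4\pi^2n/g=\frac12\int RH\,d\theta$, and its polar body has area $a^\circ=\frac12\int H^{-2}d\theta$. The Blaschke–Santaló inequality [18] states that $aa^\circ\le\pi^2$ for a centrally symmetric convex body, with equality only for ellipses. Combined with the Cauchy–Schwarz inequality, it gives $\int R^2H^4d\theta\ge2a^2/a^\circ\ge2a^3/\pi^2$. The leading term (10) therefore obeys

$$\tfrac12\,\mathrm{tr}\,\rho_D\;\ge\;\frac{\zeta(3)\,\kappa^2T^2}{64\pi g\,e^6n^3d^4}.\tag{11}$$

The right side is the isotropic value. On an ellipse $RH^3$ is constant, so both steps are equalities. Equality in (11) thus holds exactly for ellipses.

### 4.2 Fermi curves with inflection points

As $\hat{\mathbf q}$ approaches $\mathbf t_j$, the function $\mathbf G$ grows like the inverse square root of the angle between them. For aligned layers (10) then diverges logarithmically. This suggests a $T^2\ln T$ law, but dynamic screening produces a larger term.

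Let $\hat{\mathbf q}$ be close to $\mathbf t_j$. Then $w$ has a local maximum $v_jy$ near $\mathbf k_j$, where $y$ is approximately the angle between $\hat{\mathbf q}$ and $\mathbf t_j$. It also has a local minimum $-v_jy$ near $-\mathbf k_j$. With $x=u/v_j$ and $b=b_j$, these extrema give

$$P\simeq1-\frac{bx}{\sqrt{x-y+i0}}+\frac{bx}{\sqrt{-x-y-i0}} .\tag{12}$$

The first two terms cancel at $y=x-b^2x^2$. This zero is an acoustic mode. The electrons near $\mathbf k_j$ oscillate at a phase velocity just above their own continuum, and the rest of the Fermi curve screens them.

At the zero, the third term equals $i\lambda$ with $\lambda\simeq b\sqrt{x/2}$. It represents Landau damping by the electrons near $-\mathbf k_j$. Since $\lambda\ll1$, the mode appears in $Y$ as a narrow Lorentzian,

$$L_j(\theta)=\frac{2b^2x^2\,W}{(\theta-\theta_j)^2+W^2},\qquad W=2b^2x^2\lambda=\sqrt2\,b^3x^{5/2}.\tag{13}$$

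Here $\theta_j(u)$ is the direction at which $y=x-b^2x^2$. The area under $L_j$ is only $2\pi b^2x^2$, but the integral of its square is of order $x^{3/2}$.

We prove in App. A that for every generic Fermi curve, as $u\to0$,

$$Y\mathbf M=\sum_j\boldsymbol\Lambda_j'L_j+\mathbf r,\qquad \sup_\theta|\mathbf r|=O(1),\qquad\int|\mathbf r|^2d\theta=O\Big(u^2\ln\frac{v_F}u\Big).\tag{14}$$

Let $|\gamma|$ be less than half the smallest angle between the $\mathbf t_j$, and insert (14) in (8). The products of an $L_j$ with $\mathbf r$ integrate to $O(u^2)$, as do the products of Lorentzians belonging to different points. The product $\mathbf r_1\otimes\mathbf r_2$ is bounded by the Cauchy–Schwarz inequality. Each remaining term is the overlap of two equal Lorentzians displaced by $\gamma$, namely $(2b^2x^2)^2\,2\pi W/(\gamma^2+4W^2)$. Thus, uniformly in $\gamma$,

$$J(u)=\sum_j\frac{\sqrt2\,\pi b_j\,(u/v_j)^{3/2}}{1+\gamma^2/[8b_j^6(u/v_j)^5]}\;\boldsymbol\Lambda'_{1j}\otimes\boldsymbol\Lambda'_{2j}+O\Big(u^2\ln\frac{v_F}{u}\Big).\tag{15}$$

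Because $J$ is bounded for $u\ge u_0$, the error is at most a constant times $u^2(1+|\ln(u/v_F)|)$ for all $u$. It can therefore be integrated in (7).

In the main term we substitute $Q=qd$ and $\Omega=\omega/2T$, and introduce

$$\mathcal L(z)=\frac1{I_{3/2}I_{7/2}}\int_0^\infty\!\!\int_0^\infty\frac{Q^{7/2}\,\Omega^{3/2}\;dQ\,d\Omega}{\sinh^2Q\,\sinh^2\Omega\;[1+z^2(Q/\Omega)^5]},\qquad\gamma_j=16\,b_j^3\Big(\frac{Td}{v_j}\Big)^{5/2}.\tag{16}$$

Note that $\mathcal L(0)=1$. Using (3), (9) and $(3/2)!\,(7/2)!=315\pi/64$, we find for $Td\ll v_F$

$$\boxed{\;\sigma_D=\mathcal C\,\frac{g\,e^2}{\nu\,q_{TF}^2}\,\frac{T^{3/2}}{d^{9/2}}\sum_j\frac{\boldsymbol\Lambda'_{1j}\otimes\boldsymbol\Lambda'_{2j}}{v_j^{5/2}\,|K_j'|^{1/2}}\;\mathcal L\Big(\frac{\gamma}{\gamma_j}\Big)+O\Big(\frac{T^2}{d^4}\ln\frac{v_F}{Td}\Big)\;}\tag{17}$$

where the sum runs over all inflection points and

$$\mathcal C=\frac{315\sqrt2\;\zeta(3/2)\,\zeta(7/2)}{8192\,\pi^2}\simeq0.0162 .$$

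For identical aligned layers each term is positive semidefinite, so the sum vanishes only if every $\boldsymbol\Lambda_j'$ does. For aligned layers in drift states all reference to the scattering drops out:

$$\rho_D\simeq\mathcal C\,\frac{g}{e^2n^2\nu\,q_{TF}^2}\,\frac{T^{3/2}}{d^{9/2}}\sum_j\frac{\mathbf t_j\otimes\mathbf t_j}{v_j^{5/2}\,|K_j'|^{1/2}} .\tag{18}$$

In the opposite limit $Td\gg v_F$, the bound $|J|\le\text{const}\cdot u^{3/2}$ allows us to replace $\sinh(\omega/2T)$ by its argument, by dominated convergence. This gives

$$\sigma_D\simeq\frac{\pi e^2T}{240\,q_{TF}^2d^5}\int_0^\infty\frac{J(u)}{u^2}\,du .\tag{19}$$

The linear law of refs. [2,6] thus extends to every generic Fermi curve.

### 4.3 Misaligned layers and the maximum of $\sigma_D/T^2$

For a parabolic band with constant $\tau$, eq. (6) gives $Y=x\sqrt{1-x^2}$ for $x=u/v_F<1$. Then $J/u^2$ decreases with $u$, and by (7) the ratio $\sigma_D/T^2$ decreases with $T$. The maximum found in ref. [2] with static screening is therefore absent at large $d$ once screening is dynamic.

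A maximum does occur for a non-convex curve when layer 2 is a slightly rotated copy of layer 1, provided some $\boldsymbol\Lambda'_j\ne0$. Using $\sinh Q\ge Q$ in (16) gives

$$\mathcal L(z)\le\frac{\pi I_4}{5I_{3/2}I_{7/2}\,|z|},$$

and this becomes an equality asymptotically for large $|z|$. As a function of angle the drag thus has a peak of width proportional to $(Td)^{5/2}$, with wings falling as $1/|\gamma|$.

Now set $Td/v_F=|\gamma|^{2/5}p$. For $p$ in any compact subset of $(0,\infty)$, eq. (17) takes the form

$$d^4\,\mathrm{tr}\,\sigma_D/T^2=|\gamma|^{-1/5}\,\Phi(p)+O(\ln|\gamma|^{-1}).$$

The function $\Phi$ is positive and continuous. It vanishes as $p^2$ at small $p$ and as $p^{-1/2}$ at large $p$. For small $\gamma$ there is consequently a local maximum, of height proportional to $|\gamma|^{-1/5}$, at

$$T_{\max}\sim|\gamma|^{2/5}\,v_F/d .\tag{20}$$

### 4.4 Fermi-liquid interactions

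Since (17) comes from a near zero of $P$, one should ask whether it survives short-range correlations. For drift states we use the force-correlation formula [3,6]. This is (4)–(5) with $\boldsymbol\Gamma=\mathbf q\,\mathrm{Im}\Pi$, where $\Pi$ is the polarization of the interacting layer, irreducible with respect to the long-range Coulomb interaction.

We calculate $\Pi$ from Landau's kinetic equation, with $\nu$ and $\mathbf v$ now referring to quasiparticles. The dimensionless Landau function $F(\mathbf k,\mathbf k')$ is taken to be smooth, symmetric and invariant under inversion. It acts as an integral operator with the measure $\langle\cdots\rangle$, and stability requires $1+F>0$. Define

$$z=(1+F)^{-1}1,\qquad h=\frac z{\langle z\rangle},\qquad A(\mathbf k,\mathbf k')=\Big[\frac F{1+F}\Big](\mathbf k,\mathbf k')+\frac{z(\mathbf k)z(\mathbf k')}{\langle z\rangle}.\tag{21}$$

The kernel $A$ is the forward-scattering amplitude, including the screened Coulomb interaction. For $F=0$ one has $h=A=1$.

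Suppose that $A_0=A(\mathbf k_j,\mathbf k_j)>0$ and $A_\pi=A(\mathbf k_j,-\mathbf k_j)\neq0$ at each inflection point. App. B shows that (15) then remains valid with

$$j\text{th term multiplied by }\;\frac{h(\mathbf k_j)^4A_0}{A_\pi^2},\qquad\text{its angular width multiplied by }\;A_0A_\pi^2 .\tag{22}$$

The same changes apply to (17) and (18), provided $J$ stays bounded at larger $u$. This boundedness was proved above for $F=0$ and is an assumption otherwise. Under these conditions the exponents $3/2$ and $9/2$ do not depend on the strength of the interaction.

### 4.5 Conditions for observation

The following are order-of-magnitude estimates of the effects omitted from (7). The relevant values of $x$ are of order $t=Td/v_F$.

1. Finite screening adds terms of order $1/q_{TF}d$ to $P$. They must be small compared with $\lambda\sim bt^{1/2}$.
2. Thermal smearing blurs the edge $y=x$ by about $T/\epsilon_F$. This must be small compared with the distance $b^2t^2$ between the mode and the edge, which requires $t\gg1/(b^2k_Fd)$.
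3. A mean free path $\ell$ broadens the mode by an angle $d/\ell$. This must be small compared with $W\sim b^3t^{5/2}$, as must any relative difference between the densities of the layers.

For sufficiently pure and well-matched layers all three conditions hold as $d\to\infty$ at fixed $t$, provided the inelastic scattering rate vanishes faster than $T$. The $T^{3/2}$ law then occupies a window below $v_F/d$ that widens without limit as $k_Fd$ grows. We have not determined the drag at fixed $d$ below this window.

The enhancement cannot be an artifact of taking the limit inside the integral (4). For identical aligned layers the diagonal elements of the integrand are non-negative, so by Fatou's lemma (7) is in any case a lower bound on their limit.

The electron layers of ref. [1] have circular Fermi curves and are not affected. Inflection points occur over a finite range of fillings in square-lattice bands with second-neighbor hopping [14], and in hexagonally warped surface states [19]. Layers belonging to a single crystal are aligned automatically. The purity demanded by condition 3 is high, and we know of no measurement in this regime.

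## 5. CONCLUSION

The $T^2/d^4$ law of Coulomb drag holds for all isotropic bands, and more generally whenever the curvature of the Fermi curve does not vanish. An inflection point binds a weakly damped acoustic mode of arbitrarily small phase velocity. In aligned layers these modes are resonant with each other and carry most of the transferred momentum. The drag then varies as $T^{3/2}/d^{9/2}$, with the coefficient given in (17).

Two cases remain open. One is the transition from a convex to a non-convex curve, where inflection points merge. The other is a band with $\epsilon(\mathbf k)\ne\epsilon(-\mathbf k)$. There the partner point that damps the mode is missing, and we expect a still larger drag.

## APPENDIX A. THE RESPONSE NEAR AN INFLECTION POINT

We prove (14). Constants $C$, $c$ and those implied by $O(\cdot)$ are independent of $u$ and $\theta$.

If $\hat{\mathbf q}$ stays a fixed angle away from all $\mathbf t_j$, the zeros of $w$ are simple and $Y=O(u)$, as in sect. 4.1. It therefore suffices to treat a small fixed neighborhood of one $\mathbf t_j$.

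*An integral.* Let $G$ be a $C^2$ function supported in a fixed interval. Then

$$\int\frac{G(\xi)\,d\xi}{\xi^2+\Delta}=\frac{\pi G(0)}{\sqrt\Delta}+O(\|G\|_{C^2}),\tag{A.1}$$

uniformly in complex $\Delta$, up to both sides of the cut along the negative axis.

To prove this, put $\varsigma=i\sqrt\Delta$, which lies in the closed upper half plane, and let $G_e$ be the even part of $G$. By partial fractions the integral equals $\mathcal H(\varsigma)/\varsigma$, where $\mathcal H(\varsigma)=\int G_e\,d\xi/(\xi-\varsigma)$. Evenness gives $\mathcal H(i0)=i\pi G(0)$. The derivative $\mathcal H'$ is the Cauchy transform of the $C^1$ function $G_e'$, so it is bounded. Eq. (A.1) follows.

*Local form.* Let $\varphi$ be the angle from $\mathbf t_j$ to $\hat{\mathbf q}$, counted positive towards $\mathbf v(\mathbf k_j)$. At $\varphi=0$ the function $w$ has a non-degenerate maximum at $\mathbf k_j$. For small $\varphi$ the maximum lies at $\mathbf k_*=\mathbf k_j+O(\varphi)$ and has the value $v_jy$, with $y=\varphi+O(\varphi^2)$.

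By the Morse lemma there is a coordinate $\xi$, depending smoothly on $\varphi$, in which $w=v_j(y-\xi^2)$. At $\xi=0$ the measure $\langle\cdots\rangle$ equals $B\,d\xi/\pi$, where $B=b+O(y)$ by (3). Near $-\mathbf k_*$ the measure is the same and $w$ has the opposite sign. All other zeros of $w$ are simple, because the curve is generic.

A partition of unity and (A.1) now give, for any $C^2$ function $X$,

$$\Big\langle\frac{uX}{w-u-i0}\Big\rangle=X(\mathbf k_*)S_++X(-\mathbf k_*)S_-+O(x\|X\|_{C^2}),\tag{A.2}$$

$$S_+=-\frac{Bx}{\sqrt{x-y+i0}},\qquad S_-=\frac{Bx}{\sqrt{-x-y-i0}} .$$

In particular $P=1+S_++S_-+O(x)$. Define $\eta$ by $x-y=b^2x^2\eta$, and call the range $\frac14\le\eta\le4$ the *resonant interval*. Its length in $\theta$ is $O(x^2)$.

*Outside the resonant interval.* There are three cases.

- For $y<-x$, both $S_\pm$ are real and their sum is positive.
- For $y>x$, both are purely imaginary.
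- For $|y|<x$, $S_-$ is imaginary and $S_+=-\eta^{-1/2}[1+O(x)]$, with $\eta^{-1/2}$ below $\frac12$ or above $2$.

In each case $|\mathrm{Re}P|\ge\frac13$ for small $x$. Therefore

$$Y\le\min(3,\,9\,\mathrm{Im}P)\le C\min\Big(1,\;x+\frac{x}{|x-y|^{1/2}}+\frac{x}{|x+y|^{1/2}}\Big).\tag{A.3}$$

The right side is bounded, and its square integrates to $O(x^2\ln x^{-1})$. In the same region $L_j=O(\lambda)$ and $\int L_j^2\,d\theta=O(x^3)$. Since $\mathbf M$ is bounded, $\mathbf r$ obeys (14) here.

*Inside the resonant interval.* Here $y=x+O(x^2)$, so

$$P=1-\eta^{-1/2}+i\lambda+O(x),\qquad\lambda=b\sqrt{x/2}.$$

Let $\varphi_j$ be the value of $\varphi$ at $\eta=1$, and put

$$P_0=\frac{\varphi_j-\varphi}{2b^2x^2}+i\lambda=\frac{\eta-1}2+i\lambda+O(x).$$

Then $-\mathrm{Im}(1/P_0)$ is exactly the Lorentzian (13).

We have $|1-\eta^{-1/2}|\ge c|\eta-1|$ and $x\ll\lambda$, so $|P|\ge c|P_0|$. Moreover $P-P_0=O((\eta-1)^2+x)$, which is $O(|P_0|^2)$ because $\lambda^2$ is proportional to $x$. Hence $1/P-1/P_0=O(1)$, and

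$$Y=L_j+O(1).\tag{A.4}$$

Finally we apply (A.2) to $X=(\hat{\mathbf q}\cdot\nabla)\boldsymbol\Lambda$. This function is even in $\mathbf k$ and equals $\boldsymbol\Lambda_j'+O(x)$ at $\pm\mathbf k_*$. The imaginary part of (A.2) gives $\mathbf M\,\mathrm{Im}P=\boldsymbol\Lambda'_j\,\mathrm{Im}P+O(x)$. Dividing by $|P|^2\ge cx$ and using (A.4), we obtain

$$Y\mathbf M=\boldsymbol\Lambda_j'L_j+O(1).$$

Thus $\mathbf r$ is bounded on the resonant interval, which contributes $O(x^2)$ to $\int|\mathbf r|^2d\theta$. This completes the proof of (14).

## APPENDIX B. THE LANDAU KINETIC EQUATION

Let $S=u/(w-u-i0)$, and let $N(\mathbf k)$ be the deformation of the Fermi curve, normalized by $\langle N\rangle=1$. The potential that drives it is then $1/P$, and the collisionless kinetic equation reads

$$N=(1+S)E,\qquad E=P^{-1}-FN .$$

Eliminating $N$ gives $E=z/P-F(1+F)^{-1}SE$. The normalization becomes $\langle z\rangle/P+\langle zSE\rangle=1$. In terms of (21) these two relations are

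$$E=h-A\,SE,\qquad\frac1P=\frac1{\langle z\rangle}-\langle hSE\rangle .\tag{B.1}$$

Hence $Y=\mathrm{Im}\langle hSE\rangle$, which is $O(u)$ away from the directions $\mathbf t_j$.

Near $\mathbf t_j$ we apply (A.2) to both averages in (B.1). Since $A$ is smooth, the remainder defines an operator of norm $O(x)$ on $C^2$, which we eliminate by a Neumann series. The values $E_\pm=E(\pm\mathbf k_*)$ then satisfy

$$E_\pm=h-A_0S_\pm E_\pm-A_\pi S_\mp E_\mp,\qquad\langle hSE\rangle=h\,(S_+E_++S_-E_-)+O(x).$$

Each coefficient here differs by $O(x)$ from the corresponding real value $h(\mathbf k_*)$ or $A(\mathbf k_*,\pm\mathbf k_*)$.

For $y\ge0$ we have $S_-=O(x^{1/2})$. Solving for $E_\pm$ gives

$$\langle hSE\rangle=\frac{h^2+O(x^{1/2})}{S_+^{-1}+A_0-A_\pi^2S_-+O(x)}+O(|S_-|+x).\tag{B.2}$$

For $y\le0$ the same formula holds with $S_+$ and $S_-$ interchanged.

Since $A_0>0$, the denominator can be small only where $S_\pm^{-1}$ is negative and close to $-A_0$. This never happens for $S_-$, which is positive or imaginary. For $S_+$ we now define $\eta$ by $x-y=A_0^2b^2x^2\eta$. Outside $\frac14\le\eta\le4$ the modulus of the denominator exceeds $c(1+|S_\pm|^{-1})$, so $Y$ again obeys the final bound in (A.3).

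Inside this interval $S_+^{-1}=-A_0\eta^{1/2}+O(x)$ and $S_-=i\lambda+O(x)$. Because $A_\pi\neq0$, the argument leading to (A.4) applies and yields

$$\langle hSE\rangle=-\frac{h^2}{A_0(\eta-1)/2+iA_\pi^2\lambda}+O(1).$$

The imaginary part is a Lorentzian in $\theta$, of height $h^2/A_\pi^2\lambda$ and half-width $A_0A_\pi^2W$. In a drift state $\mathbf M=\hat{\mathbf q}$, so (14) holds with this Lorentzian in place of $L_j$. The integral of its square is proportional to the squared height times the width, which gives (22).
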